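\documentclass[11pt,reqno]{amsproc}

\title[Persistence of the Lagrangian Gevrey radius]{A short proof of the persistence of the Lagrangian Gevrey radius for the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\begin{abstract}
For an ideal incompressible fluid filling $\RR^d$ or $\TT^d$, with $d\geq 2$, we show that:\\
(a) The Lagrangian Cauchy problem reduces to one equation $\Phi(v)=v_0$, where $\Phi$ is a {\em polynomial} which is tangent to the identity and loses no derivatives.\\
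(b) The theorems of Constantin, Kukavica, and Vicol on well-posedness with a {\em fixed Gevrey radius}, isotropic or anisotropic, follow by applying the inverse function theorem to $\Phi$.\\
(c) Their theorem on the instantaneous loss of the Eulerian radius follows from an explicit cosine series.
\end{abstract}

\maketitle

\section{Introduction}

An ideal fluid may be described by its velocity at each point of space, or by the velocity of each of its particles. For classical solutions these two descriptions, Eulerian and Lagrangian, carry the same information, but only the second is free of a transport term. The Lagrangian equations can be treated as an ordinary differential equation~\cite{EbinMarsden}, and their solutions are analytic in time even for data of limited smoothness~\cite{Serfati,Shnirelman,FrischZheligovsky,ZheligovskyFrisch,Reiterer,CVW}.

Constantin, Kukavica, and Vicol~\cite{CKV} exhibited a similar contrast for spatial regularity (see also~\cite{CamliyurtKukavica}). A Gevrey radius measured in the particle labels persists for a positive time, while the Eulerian radius may drop at once. Their proof of persistence bounds the derivatives of each order recursively, sums the bounds, and closes a continuity argument. These a priori estimates are then justified by truncation and mollification, using the Sobolev existence theory and the propagation of analyticity.

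Here we obtain their main theorem (Theorem~\ref{thm:isotropic}) by inverting a single polynomial map near the origin. Existence, uniqueness, and the Gevrey bound come from this one step, in all dimensions and in the anisotropic case as well (Theorem~\ref{thm:anisotropic}). No earlier result on the Euler equations is assumed.

\subsection{The Euler system in Lagrangian coordinates}

The labels $a$ range over $\RR^d$ or $\TT^d$, and $r>d/2$ is a fixed real number. Thus $H^r$ is an algebra of bounded continuous functions. For a vector field $w$ we write $(\nabla w)_{ik}=\partial_k w^i$ and $\curl w=\nabla w-(\nabla w)^\top$. The particle velocity $v$, the pressure $q$, and the inverse Jacobian matrix $Y$ of the flow obey
\begin{align}
\partial_t v+Y^\top\nabla q&=0, \label{eq:L1}\\
\tr(Y\nabla v)&=0, \label{eq:L2}\\
\partial_t Y&=-Y(\nabla v)Y, \label{eq:L3}\\
(v,Y)|_{t=0}&=(v_0,I). \label{eq:L4}
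\end{align}
The datum $v_0$ is always divergence-free, as \eqref{eq:L2} requires. By a {\em solution} on $[0,T]$ we mean a pair with
\begin{align}
v\in C([0,T];H^{r+1}),\qquad Y-I\in C([0,T];H^r) \label{eq:class}
\end{align}
which satisfies \eqref{eq:L4}, and satisfies \eqref{eq:L1}--\eqref{eq:L3} in distributions for some $q$ with $q,\nabla q$ locally integrable in space-time. On $\TT^d$ the pressure is periodic, and on $\RR^d$ its growth is unrestricted. We subtract $I$ from $Y$ because constants do not belong to $H^r(\RR^d)$; the statements of~\cite{CKV} are to be read in this way.

\subsection{A polynomial equation for the velocity}

Let $\PP$ be the orthogonal projection of $L^2$ onto the divergence-free fields, and let $\QQ=\Id-\PP$. By the Helmholtz decomposition, a field $w\in L^2$ has $\PP w=0$ if and only if it is a gradient, and $\QQ w=0$ if and only if $\ddiv w=0$. Denote by $\adj F$ the adjugate of a matrix $F$. It is a polynomial of degree $d-1$ in $F$, and $(\adj F)F=(\det F)I$. For vector fields $\xi,w\in H^{r+1}$ set
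\begin{align}
\Psi(\xi,w)=\PP\bigl(F^\top w\bigr)+\QQ\bigl((\adj F)w\bigr),\qquad F=I+\nabla\xi. \label{eq:Psi}
\end{align}
We shall replace the whole system \eqref{eq:L1}--\eqref{eq:L4} by the equation
\begin{align}
\Phi(v)=v_0,\qquad\mbox{where}\qquad \Phi(v)(t)=\Psi\left(\int_0^t v(t')\,dt',\,v(t)\right). \label{eq:main}
\end{align}
Its divergence-free part is the Weber formula~\cite{Weber}, and its gradient part is the conservation of volume.

\subsection{Gevrey spaces in a set of directions}

Given $s\geq1$, $\delta>0$, and $J\subseteq\{1,\ldots,d\}$, let $G^J_{s,\delta}$ be the Banach space with norm
\begin{align*}
\|f\|_{G^J_{s,\delta}}=\sum_{\beta}c_\beta\|\partial^\beta f\|_{H^r},\qquad c_\beta=\frac{\delta^{|\beta|}}{|\beta|!^s},
\end{align*}
the sum running over the multi-indices with $\beta_k=0$ for all $k\notin J$. The choices $J=\{1,\ldots,d\}$ and $J=\{j\}$ give the isotropic space $G_{s,\delta}$ and the anisotropic space $G^{(j)}_{s,\delta}$ of~\cite{CKV}. The choice $J=\emptyset$ gives $H^r$.

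\subsection{Main results}

The first statement contains \cite[Theorem~1.1]{CKV} and makes the time of persistence explicit.

\begin{theorem}[\bf Fixed Gevrey radius in Lagrangian coordinates]\label{thm:isotropic}
There is a constant $c=c(d,r)>0$ with the following property. Let $s\geq1$ and $\delta>0$, let $v_0\in L^2$ be divergence-free with $\nabla v_0\in G_{s,\delta}$, and let $T>0$ obey
\[
T\|\nabla v_0\|_{G_{s,\delta}}<c.
\]
Then \eqref{eq:L1}--\eqref{eq:L4} has exactly one solution in the class \eqref{eq:class}. For this solution,
\[
\nabla v,\ Y-I\in C^1([0,T];G_{s,\delta})\qquad\mbox{and}\qquad \sup_{t\in[0,T]}\|\nabla v(t)\|_{G_{s,\delta}}\leq2\|\nabla v_0\|_{G_{s,\delta}}.
\]
\end{theorem}

\begin{remark}[\bf Relation to earlier arguments]
The identities behind the proof are classical. Constantin~\cite{Constantin} based a local existence theory, in Eulerian variables, on the fact that the projected Weber formula loses no derivative. Zheligovsky and Frisch~\cite{ZheligovskyFrisch} observed that Cauchy's form of the equations can be solved in any algebra on which the operators $\partial_i\partial_k\Delta^{-1}$ are bounded. Using a recursion for the Taylor coefficients in time, they obtained a fixed analyticity radius for periodic data in a weighted Wiener norm. Shnirelman~\cite{Shnirelman} used the implicit function theorem to chart the volume-preserving maps before solving a differential equation in the chart. A recent construction of Lagrangian solutions in Gevrey spaces appears in~\cite[Section~5]{SWZ}. The device of rescaling time and applying the implicit function theorem in a space of paths is due to Robbin~\cite{Robbin}.

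The closest and shortest earlier argument that we know is Reiterer's~\cite[Section~2]{Reiterer}. Working over an abstract algebra of functions on $\RR^3$, he inverts the Lagrangian curl-div system by a Neumann series, checks that the resulting vector field is analytic, and integrates it. This scheme could be run in the Gevrey algebra. It would control only $\nabla v$, since the curl and the divergence do not control the $L^2(\RR^d)$ norm, so a finite-energy solution of \eqref{eq:L1} would remain to be recovered.

Our simplification is to solve \eqref{eq:main}, which lies one derivative below the curl-div system. It already contains the low frequencies, and its two sides lie in the same space, with no compatibility condition to be tracked. No operator with variable coefficients has to be inverted, and one contraction replaces both the Neumann series and the Picard iteration.
\end{remark}

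The Eulerian analogue of Theorem~\ref{thm:isotropic} is false, by \cite[Theorem~1.3]{CKV}. We include a short proof of this fact too, which is independent of the rest of the paper.

\begin{theorem}[\bf Loss of the radius in Eulerian coordinates]\label{thm:example}
The Euler equations $\partial_tu+u\cdot\nabla u+\nabla p=0$, $\ddiv u=0$ on $\TT^3$ have a smooth solution with $u(0)\in G_{1,1}$ and $u(t)\notin G_{1,1}$ for every $t>0$.
\end{theorem}

The set of directions plays no role in the proof of Theorem~\ref{thm:isotropic}. We therefore also obtain the next statement, which for $J=\{j\}$ contains \cite[Theorem~1.5]{CKV}.

\begin{theorem}[\bf Anisotropic Gevrey spaces]\label{thm:anisotropic}
Theorem~\ref{thm:isotropic} holds with $G^J_{s,\delta}$ in place of $G_{s,\delta}$, for every $J\subseteq\{1,\ldots,d\}$ and with the same constant $c$.
\end{theorem}

\section{Reduction of the Lagrangian system to the polynomial equation}\label{sec:reduction}

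We check here that every solution satisfies \eqref{eq:main}, and that every $v\in C^1([0,T];H^{r+1})$ satisfying \eqref{eq:main} gives a solution.

For $\xi,w\in H^{r+1}$ and $F=I+\nabla\xi$ we have
\begin{align}
\curl\bigl(F^\top w\bigr)=F^\top\nabla w-(\nabla w)^\top F,\qquad
\ddiv\bigl((\adj F)w\bigr)=\tr\bigl((\adj F)\nabla w\bigr). \label{eq:cancel}
\end{align}
For smooth fields the first identity is the symmetry of the second derivatives of $\xi$. The second is the Piola identity, which says that the columns of $\adj F$ are divergence-free. Both extend to $H^{r+1}$, in distributions, by mollification, since convergence in $H^{r+1}$ implies convergence in $C^1$.

Now let $v\in C([0,T];H^{r+1})$ and $F=I+\int_0^t\nabla v\,dt'$. Then $F$ and $\partial_tF=\nabla v$ are continuous in $(a,t)$. Whenever $\partial_tv$ is locally integrable, the product rule gives
\begin{align}
\partial_t\bigl(F^\top v\bigr)=F^\top\partial_tv+\tfrac12\nabla|v|^2. \label{eq:weber}
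\end{align}

Suppose that $(v,Y)$ is a solution. By \eqref{eq:L3}, at each label the matrix $Z=YF-I$ obeys the linear equation $\partial_tZ=-Y(\nabla v)Z$ with $Z(0)=0$. Hence $Y=F^{-1}$ and $\adj F=(\det F)Y$, so \eqref{eq:L2} and \eqref{eq:cancel} give $\QQ((\adj F)v)=0$. By \eqref{eq:L1} and \eqref{eq:weber}, we have $\partial_t(F^\top v)=\nabla(\frac12|v|^2-q)$. Thus the time increments of $F^\top v\in C([0,T];L^2)$ are gradients, and $\PP(F^\top v)=v_0$. Adding the two conclusions gives \eqref{eq:main}.

Conversely, suppose that $v\in C^1([0,T];H^{r+1})$ satisfies \eqref{eq:main}. Setting $t=0$ gives $v(0)=v_0$. Applying $\QQ$ gives $\ddiv((\adj F)v)=0$, so by Jacobi's formula and \eqref{eq:cancel},
\[
\partial_t\det F=\tr\bigl((\adj F)\nabla v\bigr)=0.
\]
Therefore $\det F=1$, and $Y=\adj F=F^{-1}$ satisfies \eqref{eq:L2}--\eqref{eq:class}. Applying $\PP$ to \eqref{eq:main}, differentiating in time, and using \eqref{eq:weber}, we get $\PP(F^\top\partial_tv)=0$. So the continuous field $F^\top\partial_tv$ equals $-\nabla q$, where $q$ is continuous once we normalize $q(0,t)=0$. This is \eqref{eq:L1}.

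\section{Local solvability with a fixed Lagrangian Gevrey radius}\label{sec:proof}

This section contains the proof of Theorems~\ref{thm:isotropic} and~\ref{thm:anisotropic}. We write $G=G^J_{s,\delta}$, and $C$ denotes constants which depend only on $d$ and $r$.

Since $\binom{\alpha+\beta}{\alpha}\leq\binom{|\alpha|+|\beta|}{|\alpha|}\leq\binom{|\alpha|+|\beta|}{|\alpha|}^s$, the weights obey $\binom{\alpha+\beta}{\alpha}c_{\alpha+\beta}\leq c_\alpha c_\beta$. By the Leibniz rule, $G$ is then an algebra:
\begin{align}
\|fg\|_G\leq C\sum_{\alpha,\beta}\binom{\alpha+\beta}{\alpha}c_{\alpha+\beta}\|\partial^\alpha f\|_{H^r}\|\partial^\beta g\|_{H^r}\leq C\|f\|_G\|g\|_G. \label{eq:algebra}
\end{align}
Also, for $w\in L^2$ the identity $|\widehat{\nabla w}|^2=\frac12|\widehat{\curl w}|^2+|\widehat{\ddiv w}|^2$ gives
\begin{align}
\|\nabla w\|_G\leq\|\curl w\|_G+\|\ddiv w\|_G. \label{eq:divcurl}
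\end{align}
Let $E\subseteq H^{r+1}$ be the Banach space of vector fields with norm
\[
\|w\|_E=\kappa\|w\|_{L^2}+\|\nabla w\|_G.
\]
The parameter $\kappa>0$ serves only to make $T$ independent of $\|v_0\|_{L^2}$.

\subsection{The map $\Phi$ is a continuous polynomial}

Expanding \eqref{eq:Psi} in powers of $\nabla\xi$, we write
\[
\Psi(\xi,w)=w+\sum_{n=1}^{d-1}B_n(\xi,\ldots,\xi,w),
\]
with $B_n$ multilinear and symmetric in its first $n$ arguments. We claim that
\begin{align}
\|B_n(\xi_1,\ldots,\xi_n,w)\|_E\leq C\|\nabla\xi_1\|_G\cdots\|\nabla\xi_n\|_G\|w\|_E. \label{eq:B}
\end{align}
The bound on the $L^2$ part holds because $\PP$ and $\QQ$ are orthogonal projections and $\|f\|_{L^\infty}\leq C\|f\|_G$. For the gradient, note that $\curl\QQ=0$ and $\ddiv\PP=0$, so that $\curl\Psi$ and $\ddiv\Psi$ are the two expressions in \eqref{eq:cancel}. These contain only first derivatives. Comparing the terms of degree $n$ in $\xi$ and polarizing, we see that $\curl B_n$ and $\ddiv B_n$ are constant-coefficient combinations of products having one first derivative of each argument. Now \eqref{eq:B} follows from \eqref{eq:algebra} and \eqref{eq:divcurl}.

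Consider the spaces $C([0,1];E)$ and $C^1([0,1];E)$, the latter with the norm $\sup\|w\|_E+\sup\|\partial_tw\|_E$. Integration in time is bounded on both. By \eqref{eq:B} and the product rule, $\Phi$ acts on each of them as the identity plus finitely many bounded multilinear terms of degree at least two. Hence there is $\rho=\rho(d,r)>0$ such that, in either space,
\begin{align}
\Phi(0)=0,\qquad \|D\Phi(w)-\Id\|\leq\tfrac12\quad\mbox{for } \|w\|<\rho. \label{eq:near}
\end{align}
We use the inverse function theorem in the following form. {\em A $C^1$ map $\Phi$ of a Banach space into itself which obeys \eqref{eq:near} is injective on the ball $\|w\|<\rho$, and every $f$ with $\|f\|<\rho/2$ equals $\Phi(w)$ for some $w$ with $\|w\|\leq2\|f\|$.} Indeed, $w\mapsto f+w-\Phi(w)$ is $\frac12$-Lipschitz on the ball, and it preserves $\{\|w\|\leq2\|f\|\}$.

To pass between $[0,T]$ and $[0,1]$, for a path $v$ on $[0,T]$ and $\tau\in[0,T]$ we set
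\[
(S_\tau v)(t)=\tau v(\tau t),\qquad t\in[0,1].
\]
Since $\int_0^tS_\tau v\,dt'=\int_0^{\tau t}v\,dt'$ and $\Psi$ is linear in its second argument,
\begin{align}
\Phi(S_\tau v)=S_\tau\Phi(v). \label{eq:scaling}
\end{align}

\subsection{Existence}

Take $c=\rho/2$, and let $T\|\nabla v_0\|_G<c$. For all small $\kappa$ the constant path $Tv_0$ has norm less than $\rho/2$ in $C^1([0,1];E)$. Thus $Tv_0=\Phi(w)$ for some $w$ in this space with
\[
\|w\|\leq\rho_1:=2T\|v_0\|_E<\rho.
\]
Define $v\in C^1([0,T];E)$ by $S_Tv=w$. By \eqref{eq:scaling} it satisfies \eqref{eq:main}, so Section~\ref{sec:reduction} provides a solution with $Y=\adj(I+\int_0^t\nabla v\,dt')$. The matrix $Y-I$ is a polynomial without constant term in the entries of $\int_0^t\nabla v\,dt'$, so it belongs to $C^1([0,T];G)$ by \eqref{eq:algebra}. Moreover,
\begin{align}
\sup_{t\in[0,T]}\|v(t)\|_E\leq2\|v_0\|_E. \label{eq:bound}
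\end{align}

\subsection{Uniqueness}

Let $(\tilde v,\tilde Y)$ be any solution on $[0,T]$. Let $E_0$ be the space $E$ for $J=\emptyset$, that is, $H^{r+1}$ with an equivalent norm, and let $\|\cdot\|_0$ be the norm of $C([0,1];E_0)$. For $\tau\in[0,T]$, Section~\ref{sec:reduction} and \eqref{eq:scaling}--\eqref{eq:bound} give
\[
\Phi(S_\tau\tilde v)=\tau v_0=\Phi(S_\tau v),\qquad \|S_\tau v\|_0\leq\rho_1<\rho.
\]
The function $m(\tau)=\|S_\tau\tilde v\|_0=\tau\max_{[0,\tau]}\|\tilde v\|_{E_0}$ is continuous, and $m(0)=0$. Whenever $m(\tau)<\rho$, the injectivity of $\Phi$ on the ball $\|w\|_0<\rho$ forces $S_\tau\tilde v=S_\tau v$, and so $m(\tau)\leq\rho_1$. Thus $m$ takes no value in $(\rho_1,\rho)$, whence $m(T)<\rho$ and $\tilde v=v$. Also $\tilde Y=F^{-1}=Y$ by Section~\ref{sec:reduction}.

In particular $v$ does not depend on $\kappa$, and letting $\kappa\to0$ in \eqref{eq:bound} gives $\|\nabla v(t)\|_G\leq2\|\nabla v_0\|_G$. Theorems~\ref{thm:isotropic} and~\ref{thm:anisotropic} are proved. \qed

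\section{Example of instantaneous loss of the Eulerian radius}\label{sec:example}

We turn to Theorem~\ref{thm:example}. As in~\cite{CKV}, we use a shear flow of DiPerna and Majda~\cite{DiPernaMajda}, but we place it along a diagonal so that the loss is visible in $x_1$ alone. Let
\[
g(z)=\sum_{k\geq1}k^{-r-3}e^{-k}\cos kz,
\]
which is holomorphic for $|\mathrm{Im}\,z|<1$, and set
\[
u(x,t)=\Bigl(\sin(x_1-x_2),\ \sin(x_1-x_2),\ g\bigl(x_1+x_2-2t\sin(x_1-x_2)\bigr)\Bigr).
\]
Differentiation shows that this $2\pi$-periodic field solves the Euler equations with $p=0$. We have $u(0)\in G_{1,1}$, because for $k\geq1$
\[
\bigl\|e^{ik(x_1\pm x_2)}\bigr\|_{G_{1,1}}\leq Ck^r\sum_{m\geq0}(m+1)\frac{k^m}{m!}=Ck^r(k+1)e^k.
\]

Suppose that $u(t)\in G_{1,1}$ for some $t>0$. Since $H^r\subset L^\infty$, the Taylor series at the origin of
\[
h(z)=u_3(z+\pi/2,-\pi/2,0,t)=g(z+2t\sin z)
\]
converges for $|z|<1$. The map $\eta(y)=y+2t\sinh y$ is an increasing diffeomorphism of $\RR$, and $\eta(y_*)=1$ for some $y_*\in(0,1)$. By analytic continuation, the sum of the Taylor series at $z=iy$ equals $g(i\eta(y))$ for $0\leq y<y_*$. As $y_*<1$, the function
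\[
\eta\mapsto g(i\eta)=\sum_{k\geq1}k^{-r-3}e^{-k}\cosh k\eta
\]
extends smoothly past $\eta=1$. But by monotone convergence its derivatives of order at least $r+2$ tend to infinity as $\eta\to1^-$. This contradiction proves Theorem~\ref{thm:example}. \qed

\end{document}
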